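\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\n{\mathfrak{n}}
\def\so{\mathfrak{so}(\R^n)}
\def\p{\partial}

\title[Willmore necks and angular momentum]{Willmore necks and the angular momentum of the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Li, Yin and Zhou on Willmore surfaces with degenerating complex structure: the rotational residue determines the energy lost in a neck, and the Gauss map tends to a geodesic of $G(2,n)$ whose length is determined by the same residue. Both claims follow by integrating one pointwise estimate, which identifies the residue with the angular momentum of the Gauss map. This estimate is proved by a single blow-up argument. No three-circle lemma, subdivision of the neck or second order expansion is needed.
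\end{abstract}
\maketitle

\section{Introduction}

Bernard and Rivi\`ere \cite{BR} proved the energy identity for sequences of Willmore surfaces whose complex structures converge, and Li and Yin \cite{LY} gave another proof by the three-circle method. If the complex structures degenerate, a neck may carry a nonzero residue. Laurain and Rivi\`ere \cite{LR} showed that no energy is lost when this residue is small enough in terms of the length of the neck, and Martino \cite{M} obtained the energy identity in $\R^3$ under an index bound. The exact loss of energy and the limit of the Gauss map were found by Li, Yin and Zhou \cite{LYZ}. The purpose of this paper is to give a short proof of their theorem.

The setting is that of \cite{LYZ}.

{\it Let $f_k:[0,T_k]\times S^1\to\R^n$, $T_k\ge1$, be conformal Willmore immersions with induced metrics $g_k=e^{2u_k}(dt^2+d\theta^2)$. We suppose that
\begin{itemize}
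\item[A1)] $u_k=-mt+v_k$, where $m\ge1$ is a fixed integer, $|v_k(0,\cdot)|\le1$ and $\|\nabla v_k\|_{L^\infty}\to0$;
\item[A2)] $\Theta_k:=\sup_{0\le t\le T_k-1}\int_{[t,t+1]\times S^1}|A_k|^2dV_{g_k}\to0$;
\item[A3)] $f_k(T_k-1,\cdot)$ has mean value zero.
\end{itemize}}

Here $A$ is the second fundamental form, $H=e^{-2u}\Delta f$ is its trace, and $W(f)=\int|H|^2dV_g$. The operators $\nabla$ and $\Delta$ are the flat ones. Indices $i,j$ range over $\{t,\theta\}$ and are summed when repeated. Put
\begin{equation}\label{eq:V}
V_i=-2\p_iH-4e^{-2u}(H\cdot A_{ij})\p_jf+|H|^2\p_if.
\end{equation}
The Willmore equation is equivalent to $\p_iV_i=0$ (see \cite{R,B}). The residue we need is
\[
\tau_2(f,S)=\int_{\{t\}\times S^1}\big(2H\cdot S\p_tf+V_t\cdot Sf\big)\,d\theta,\qquad S\in\so.
\]
It does not depend on $t$, and $\|\tau_2(f,\cdot)\|$ denotes its supremum over $\operatorname{tr}(SS^T)=1$.

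The Grassmannian $G(2,n)$ of oriented planes carries the metric induced from $\Lambda^2\R^n$. We write
\[
\n_k=e^{-2u_k}\p_tf_k\wedge\p_\theta f_k,\qquad \alpha_k(t)=\frac1{2\pi}\int_0^{2\pi}\n_k(t,\theta)\,d\theta
\]
for the Gauss map and its average. Fix any $r\in(0,\frac12]$ and set
\[
Z_k=[r,T_k-r]\times S^1,\qquad \ell_k=\frac{1}{4\sqrt2\pi}\|\tau_2(f_k,\cdot)\|\,T_k.
\]
The following is \cite[Theorem 1.1]{LYZ}, with the modes of convergence written out.

\begin{thm}\label{thm:main}
Suppose that $f_k$ satisfies A1)--A3).
\begin{itemize}
\item[1)] On the whole cylinder $[0,T_k]\times S^1$,
\begin{gather*}
W(f_k)=\frac{1+o(1)}{8\pi}\|\tau_2(f_k,\cdot)\|^2T_k+o(1),\\
\operatorname{Length}(\alpha_k)=(1+o(1))\ell_k+o(1).
\end{gather*}
In particular, $\lim W(f_k)=\frac1{8\pi}\lim\|\tau_2(f_k,\cdot)\|^2T_k$ whenever either limit exists in $[0,\infty]$.
\item[2)] If $\ell_k\to\ell<\infty$, then there is a geodesic $\gamma:[0,1]\to G(2,n)$ of length $\ell$ such that, along a subsequence,
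\[
\n_k(t,\theta)-\gamma(t/T_k)\to0\quad\text{uniformly on }Z_k.
\]
\item[3)] If $\ell_k\to\infty$, let $t_k\in[0,T_k]$ be arbitrary and put $s=\ell_k(t-t_k)/T_k$. Then there is a unit speed geodesic $\gamma:\R\to G(2,n)$ such that, along a subsequence and for every $R>0$,
\[
\n_k(t,\theta)-\gamma(s)\to0\quad\text{uniformly on }Z_k\cap\{|s|\le R\}.
\]
\end{itemize}
Parts 2) and 3) also hold for $\alpha_k$ in place of $\n_k$, with all of $[0,T_k]$ in place of $Z_k$.
\end{thm}

\begin{rem}
The curve whose limit is computed in \cite[Section 5]{LYZ} is $\alpha_k$, and for it nothing is removed from the cylinder. For $\n_k$ itself one cannot take $r=0$, as we show in Section \ref{sec:example}.
\end{rem}

Our proof rests on the fact that a curve $\gamma$ in $G(2,n)$ is a geodesic exactly when its angular momentum $[\gamma,\dot\gamma]$ is constant. To make sense of the bracket, identify $\Lambda^2\R^n$ with $\so$ by
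\[
(a\wedge b)x=(a\cdot x)b-(b\cdot x)a.
\]
The inner product of $\Lambda^2\R^n$ becomes $S\cdot S'=\frac12\operatorname{tr}(S^TS')$, and $|S|$ always refers to this product. Define $X=X(f)\in\so$ by $\tau_2(f,S)=8\pi X\cdot S$. Then
\begin{equation}\label{eq:norm}
|X|=\frac{\|\tau_2(f,\cdot)\|}{4\sqrt2\pi},\qquad 4\pi|X|^2=\frac{\|\tau_2(f,\cdot)\|^2}{8\pi}.
\end{equation}
We compare $X$ with the angular momentum $M$ of the Gauss map, and with $H$, by setting
\[
M=[\n,\p_t\n],\qquad D=|M-X|+\big|e^uH-2e^{-u}X\p_tf\big|.
\]
Quantities belonging to $f_k$ carry the index $k$. Finally, let
\[
d_k(t)=\min\{t,T_k-t\},\qquad w_k(t)=|X_k|+e^{-d_k(t)/2}.
\]

\begin{thm}\label{thm:key}
If $f_k$ satisfies A1)--A3), then
\[
\delta_k:=\max_{Z_k}\frac{D_k}{w_k}\longrightarrow0.
\]
\end{thm}

The term $e^{-d_k/2}$ has bounded integral, so Theorem \ref{thm:main} follows by integration in $t$. Apart from the divergence form of the Willmore equation, the only result on Willmore surfaces that we use is the $\epsilon$-regularity theorem.

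\begin{rem}
The proof in \cite{LYZ} applies three-circle lemmas to $H$, $A$ and $f$ in order to select nested subcylinders. It then expands $H$ to second order to verify the second order geodesic equation. Li and Qi \cite{LQ} have since extended the three-circle method to a general class of almost harmonic functions, with Willmore necks among the applications. Their framework also subdivides the cylinder and identifies limit curves through a second order equation. Here the weight $w_k$ replaces the subdivision, and the conservation of $X$ replaces the second order equation.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The limit profile in Lemma \ref{lem:liouville} is the one found in \cite[Theorem 1.7]{LYZ}. The identity \eqref{eq:CR} is a form of one used by Rivi\`ere \cite{R}. The bracket $[\n,\nabla\n]$ is the familiar Noether current for maps into a symmetric space \cite{H}; for such currents in the blow-up analysis of harmonic maps, see \cite{QY,LQ}. Rescaling at the maximum point of a weighted quantity is a standard device in gluing theory, see for instance \cite{PR}. Weighted pointwise estimates in Willmore necks were obtained by other methods in \cite{MR}.
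\end{rem}

Section \ref{sec:local} contains the identities and local estimates that we need. Theorem \ref{thm:key} is proved in Section \ref{sec:limit}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. The last section gives the example mentioned above. Constants $C$ are independent of $k$.

\section{The Gauss map and the residue}\label{sec:local}

\subsection{Geodesics of the Grassmannian}
For $S\in\so$ and $a,b\in\R^n$ we have
\begin{equation}\label{eq:alg}
S\cdot(a\wedge b)=Sa\cdot b,\qquad [S,a\wedge b]=Sa\wedge b+a\wedge Sb.
\end{equation}
In particular $|Sa|\le|S||a|$. Let $P=e_1\wedge e_2\in G(2,n)$, so that $Pe_1=e_2$, $Pe_2=-e_1$ and $P=0$ on $P^\perp$. The tangent space $T_PG(2,n)$ consists of the elements $e_1\wedge a+e_2\wedge b$ with $a,b\in P^\perp$. The normal space is spanned by $P$ and $\Lambda^2P^\perp$. By \eqref{eq:alg}, the map $[P,\cdot]$ vanishes on the normal space, while
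\[
[P,e_1\wedge a+e_2\wedge b]=e_2\wedge a-e_1\wedge b.
\]
Thus $[P,\cdot]$ is an orthogonal complex structure on $T_PG(2,n)$. It follows that
\begin{equation}\label{eq:J}
|[S,P]|\le|S|\quad(S\in\so),\qquad [[P,\xi],P]=\xi\quad(\xi\in T_PG(2,n)).
\end{equation}

\begin{lem}\label{lem:geodesic}
If $\Xi\in T_PG(2,n)$, then $\gamma(t)=e^{t\Xi}Pe^{-t\Xi}$ is a geodesic of speed $|\Xi|$.
\end{lem}

\begin{proof}
Conjugation by $e^{t\Xi}$ is an isometry of $G(2,n)$ and fixes $\Xi$, so $\Xi$ is tangent at $\gamma(t)$. Since $\dot\gamma=[\Xi,\gamma]$, we get $|\dot\gamma|=|\Xi|$ and $[\gamma,\dot\gamma]=\Xi$. Differentiation gives $[\gamma,\ddot\gamma]=0$, which says that $\ddot\gamma$ is normal.
\end{proof}

\subsection{Two identities}
Let $f$ be a conformal Willmore immersion of a cylinder. The derivative of its Gauss map is
\[
\p_i\n=e^{-2u}(\p_tf\wedge A_{i\theta}-\p_\theta f\wedge A_{it}).
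\]
Hence $|\nabla\n|^2=e^{2u}|A|^2$ and $M=e^{-2u}(\p_tf\wedge A_{tt}+\p_\theta f\wedge A_{t\theta})$. Adding $\p_\theta\n$ to $M$ gives the first identity:
\begin{equation}\label{eq:CR}
M+\p_\theta\n=\p_tf\wedge H.
\end{equation}
Note also that $M$ is tangent to $G(2,n)$ at $\n$, and that
\begin{equation}\label{eq:M}
\p_t\n=[M,\n],\qquad|\p_t\n|=|M|.
\end{equation}
As $|\p_tf\wedge H|=e^u|H|$, these formulas and the definition of $D$ imply
\begin{equation}\label{eq:compare}
e^u|H|\le2|X|+D,\qquad|\nabla\n|\le C(|X|+D),\qquad D\le C(|X|+|\nabla\n|).
\end{equation}

The second identity is the definition of $X$, rewritten by means of \eqref{eq:alg}:
\begin{equation}\label{eq:X}
X=\frac1{8\pi}\int_{\{t\}\times S^1}\big(2\p_tf\wedge H+f\wedge V_t\big)\,d\theta.
\end{equation}
To see that this is independent of $t$, note that $\p_if\wedge V_i=-2\p_if\wedge\p_iH$ by the symmetry of $A$, and that $\Delta f\wedge H=0$. Therefore $\p_i(2\p_if\wedge H+f\wedge V_i)=0$. The quantities $\n$, $X$ and $D$ are unchanged when $f$ is multiplied by a positive constant.

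\subsection{Local estimates}
We use the $\epsilon$-regularity theorem of Kuwert--Sch\"atzle \cite{KS} and Rivi\`ere \cite[Theorem I.5]{R} in the following form (see also \cite[Section 1.5]{LR}).

\begin{thm}\label{thm:eps}
For every $\beta>0$ there are $\epsilon_0,C>0$ with the following property. If $f$ is a conformal Willmore immersion of the unit disk $B_1$ into $\R^n$ with $|\nabla u|\le\beta$ and $\|\nabla\n\|_{L^2(B_1)}\le\epsilon_0$, then
\[
|\nabla\n|+|\nabla^2\n|\le C\|\nabla\n\|_{L^2(B_1)}\quad\text{on }B_{1/2}.
\]
\end{thm}

\begin{lem}\label{lem:local}
Suppose that A1)--A3) hold and $k$ is large. Then $|X_k|\le C\sqrt{\Theta_k}$, and at each $(t,\theta)\in Z_k$,
\begin{gather}
|f_k|+|\nabla f_k|+|\nabla^2f_k|\le Ce^{u_k},\label{eq:f}\\
|\nabla\n_k|+|\nabla^2\n_k|+e^{u_k}(|H_k|+|\nabla H_k|)\le C\|\nabla\n_k\|_{L^2([t-r,t+r]\times S^1)}\le C\sqrt{\Theta_k}.\label{eq:n}
\end{gather}
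\end{lem}

\begin{proof}
We omit $k$. By A1), $|\nabla u|\le C$ and $\p_tu\le-\frac12$. Theorem \ref{thm:eps}, applied on disks of radius $r$, bounds $\nabla\n$ and $\nabla^2\n$.

The Gauss formula gives $|\nabla^2f|\le Ce^u(|\nabla u|+|\nabla\n|)\le Ce^u$, and $|\p_if|=e^u$. By A3), $|f|\le Ce^u$ on the circle $t=T-1$. For $t\le T-1$ we deduce
\[
|f(t,\theta)|\le Ce^{u(T-1,\theta)}+\int_t^{T-1}e^{u(s,\theta)}ds\le Ce^{u(t,\theta)}.
\]
For $T-1\le t\le T$ the same bound follows from $|\nabla u|\le C$. This proves \eqref{eq:f}.

By \eqref{eq:CR}, $H=e^{-2u}(M+\p_\theta\n)\p_tf$. This formula and its first derivative give the rest of \eqref{eq:n}. Finally, \eqref{eq:V} shows that
\begin{equation}\label{eq:Vlin}
|V_i+2\p_iH|\le C|H||\nabla\n|,
\end{equation}
so the bound for $X$ follows from \eqref{eq:X}, \eqref{eq:f} and \eqref{eq:n}.
\end{proof}

\section{The limit profile of the neck}\label{sec:limit}

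We first solve the linearized problem on $\R\times S^1$, and then obtain Theorem \ref{thm:key} by contradiction.

\subsection{A Liouville lemma}
Let $e_1,e_2$ be an orthonormal basis of a plane $P\in G(2,n)$, let $c\in\R^n$, and put
\begin{equation}\label{eq:flat}
f_\infty=c-\frac1me^{-mt}(e_1\cos m\theta+e_2\sin m\theta).
\end{equation}

\begin{lem}\label{lem:liouville}
Let $h:\R\times S^1\to P^\perp$ be harmonic and let $\nu:\R\times S^1\to T_PG(2,n)$ be of class $C^1$. Suppose that
\begin{equation}\label{eq:lin}
[P,\p_t\nu]+\p_\theta\nu=\p_tf_\infty\wedge h,\qquad e^{-mt}|h|+|\p_t\nu|\le Ce^{|t|/2}.
\end{equation}
Then
\[
Y:=\frac1{4\pi}\int_{\{t\}\times S^1}(\p_tf_\infty\wedge h-f_\infty\wedge\p_th)\,d\theta
\]
is independent of $t$, and
\[
[P,\p_t\nu]=Y,\qquad e^{-2mt}h=2Y\p_tf_\infty.
\]
\end{lem}

\begin{proof}
The $q$-th Fourier coefficient of a harmonic function on the cylinder is a combination of $e^{qt}$ and $e^{-qt}$, or of $1$ and $t$ if $q=0$. The bound $|h|\le Ce^{mt+|t|/2}$, used as $t\to+\infty$ and as $t\to-\infty$, allows only $e^{mt}$. Hence
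\[
h=e^{mt}(a\cos m\theta+b\sin m\theta),\qquad a,b\in P^\perp.
\]
Thus $\p_th=mh$ and $\int h\,d\theta=0$. Since $f_\infty=c-\frac1m\p_tf_\infty$, we obtain
\begin{equation}\label{eq:Y}
Y=\frac1{2\pi}\int_0^{2\pi}\p_tf_\infty\wedge h\,d\theta=\frac12(e_1\wedge a+e_2\wedge b).
\end{equation}
So $2Ye_1=a$ and $2Ye_2=b$, which is the formula for $h$.

Next, $\p_tf_\infty\wedge h$ does not depend on $t$. Differentiating \eqref{eq:lin} in the sense of distributions, we see that $\xi=\p_t\nu$ solves the Cauchy--Riemann equation $[P,\p_t\xi]+\p_\theta\xi=0$. In particular $\xi$ is harmonic. The bound $|\xi|\le Ce^{|t|/2}$ forces $\xi=\xi_0+t\xi_1$, and the equation gives $\xi_1=0$. Therefore $\p_t\nu$ is constant. Averaging \eqref{eq:lin} over $\theta$ and using \eqref{eq:Y}, we get $[P,\p_t\nu]=Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Suppose that $\delta_k\ge\delta>0$ along a subsequence. Let $D_k/w_k$ attain its maximum over $Z_k$ at $(t_k,\theta_k)$, and put
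\[
\epsilon_k=D_k(t_k,\theta_k)=\delta_kw_k(t_k)>0.
\]

{\bf Step 1.} {\it Bounds around the maximum point.} By \eqref{eq:compare} and Lemma \ref{lem:local}, $\epsilon_k\le C\sqrt{\Theta_k}\to0$. Since $w_k(t_k)\le\epsilon_k/\delta$, we have
\[
d_k(t_k)\to\infty,\qquad|X_k|\le\epsilon_k/\delta.
\]
Moreover $w_k(t_k+t)\le e^{|t|/2}w_k(t_k)$, so maximality gives $D_k(t_k+t,\theta)\le\epsilon_ke^{|t|/2}$ whenever $(t_k+t,\theta)\in Z_k$.

Replace $f_k$ by $e^{-u_k(t_k,\theta_k)}f_k(t_k+t,\theta_k+\theta)$ and keep the same notation. The translated sets $Z_k$ exhaust $\R\times S^1$, and $u_k\to-mt$ locally uniformly by A1). On these sets the scale invariant estimates \eqref{eq:f} and \eqref{eq:n} remain valid. By \eqref{eq:compare}, we also have
\begin{equation}\label{eq:growth}
D_k(0,0)=\epsilon_k,\qquad|\nabla\n_k|+e^{u_k}|H_k|\le C\epsilon_ke^{|t|/2}.
\end{equation}

{\bf Step 2.} {\it Passing to the limit.} Put $\nu_k=(\n_k-\n_k(0,0))/\epsilon_k$. By \eqref{eq:f}, \eqref{eq:n} and \eqref{eq:growth}, the maps $f_k$ and $\nu_k$ are locally bounded in $C^2$, and $H_k/\epsilon_k$ is locally bounded in $C^1$. Along a subsequence, $\n_k$ tends locally uniformly to a constant $P\in G(2,n)$, and
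\[
f_k\to f_\infty,\quad\nu_k\to\nu\quad\text{in }C^1_{loc},\qquad H_k/\epsilon_k\to h\quad\text{in }C^0_{loc}\text{ and weakly in }W^{1,2}_{loc}.
\]

The limit $f_\infty$ maps into an affine plane parallel to $P$. It satisfies $\p_\theta f_\infty=P\p_tf_\infty$ and $|\p_tf_\infty|=e^{-mt}$. Identify this plane with $\C$, with $P$ acting as multiplication by $\sqrt{-1}$. Then $f_\infty$ is holomorphic in $z=t+\sqrt{-1}\,\theta$. The holomorphic function $e^{mz}f_\infty'$ has modulus one, so it is constant. Hence $f_\infty$ has the form \eqref{eq:flat}.

Since $H_k$ is normal to the surface, $h$ takes values in $P^\perp$. Since $\p_i\n_k$ is tangent to $G(2,n)$ and $\nu(0,0)=0$, the map $\nu$ takes values in $T_PG(2,n)$. Dividing \eqref{eq:CR} and \eqref{eq:growth} by $\epsilon_k$, we obtain \eqref{eq:lin} in the limit. By \eqref{eq:Vlin},
\[
V_{k,i}/\epsilon_k\rightharpoonup-2\p_ih\quad\text{weakly in }L^2_{loc}.
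\]
The Willmore equation $\p_iV_{k,i}=0$ therefore shows that $h$ is harmonic. Thus Lemma \ref{lem:liouville} applies. Integrating \eqref{eq:X} over $0\le t\le1$ and using the same weak convergence, we find $X_k/\epsilon_k\to Y$. Consequently
\[
1=\frac{D_k(0,0)}{\epsilon_k}\longrightarrow\Big(\big|[P,\p_t\nu]-Y\big|+\big|h-2Y\p_tf_\infty\big|\Big)(0,0)=0,
\]
which is a contradiction. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\eta_k=\delta_k+\sqrt{\Theta_k}$, so that $\eta_k\to0$. We take $k$ large and mostly omit it from the notation. By \eqref{eq:norm}, $\ell_k=|X|T$. For $0\le s\le t\le T$ we have
\begin{equation}\label{eq:w}
\int_s^tw\le|X|(t-s)+4,\qquad\int_0^Tw^2\le2|X|^2T+4.
\end{equation}
On $Z_k$, Theorem \ref{thm:key} and Lemma \ref{lem:local} give
\begin{equation}\label{eq:use}
D\le\eta_kw,\qquad|\n-\alpha|\le C\eta_k.
\end{equation}
On the two collars $E=[0,r]\cup[T-r,T]$, we use A2), Cauchy--Schwarz and $|X|\le C\sqrt{\Theta_k}$ to get
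\begin{equation}\label{eq:collar}
W(f,E\times S^1)+\int_E\big(|\dot\alpha|+|X|+|X|^2\big)\,dt\le C\eta_k.
\end{equation}

\subsection{Energy and length}
By \eqref{eq:alg} and \eqref{eq:CR}, $H\cdot X\p_tf=X\cdot(M+\p_\theta\n)$. Hence
\[
e^{2u}|H|^2-2|X|^2=2X\cdot\p_\theta\n+2X\cdot(M-X)+e^uH\cdot\big(e^uH-2e^{-u}X\p_tf\big).
\]
The first term on the right integrates to zero over $S^1$. By \eqref{eq:compare} and \eqref{eq:use}, the sum of the other two is at most $(4|X|+D)D\le C\eta_kw^2$ in absolute value. Integrating over $Z_k$ and using \eqref{eq:w} and \eqref{eq:collar}, we obtain
\[
\big|W(f)-4\pi|X|^2T\big|\le C\eta_k\big(|X|^2T+1\big).
\]
In view of \eqref{eq:norm}, this is the formula for the energy.

By \eqref{eq:J} and \eqref{eq:M}, on $Z_k$ we have
\[
\big|\p_t\n-[X,\n]\big|\le\eta_kw,\qquad\big||\p_t\n|-|X|\big|\le\eta_kw.
\]
Averaging the first inequality gives $|\dot\alpha-[X,\alpha]|\le\eta_kw$. Together with \eqref{eq:use}, this yields $|\dot\alpha-\p_t\n|\le C\eta_kw$, and hence $\big||\dot\alpha|-|X|\big|\le C\eta_kw$. Using \eqref{eq:w} and \eqref{eq:collar} again, we find for all $0\le s\le t\le T$ that
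\begin{equation}\label{eq:length}
\big|\operatorname{Length}(\alpha|_{[s,t]})-|X|(t-s)\big|\le C\eta_k\big(|X|(t-s)+1\big).
\end{equation}
This completes the proof of Part 1). It also shows that $|X|t$ is asymptotically an arc length parameter for $\alpha$.

\subsection{Convergence to a geodesic}
For $t^*\in[r,T-r]$, put
\[
\Xi=M(t^*,0),\qquad U(t)=e^{(t-t^*)\Xi},\qquad\gamma_k(t)=U(t)\,\n(t^*,0)\,U(t)^{-1}.
\]
By Lemma \ref{lem:geodesic}, $\gamma_k$ is a geodesic of speed $|\Xi|$, and
\begin{equation}\label{eq:speed}
\big||\Xi|-|X|\big|\le\eta_kw(t^*).
\end{equation}
Along the line $\theta=0$, it follows from \eqref{eq:M}, \eqref{eq:J} and \eqref{eq:use} that
\[
\big|\p_t(U^{-1}\n U)\big|=\big|[M-\Xi,\n]\big|\le|M-X|+|X-\Xi|\le\eta_k\big(w(t)+w(t^*)\big).
\]
We integrate from $t^*$ to $t$ and use \eqref{eq:w}, \eqref{eq:use} and $|X|\le w(t^*)$. The result is
\begin{equation}\label{eq:close}
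|\n(t,\theta)-\gamma_k(t)|\le C\eta_k\big(1+w(t^*)|t-t^*|\big)\quad\text{on }Z_k.
\end{equation}
The same bound holds for $|\alpha(t)-\gamma_k(t)|$ on all of $[0,T]$, by \eqref{eq:collar} and $|\Xi|\le C\eta_k$. It remains to choose $t^*$. We use that $\lambda e^{-\lambda/4}\le2$ for $\lambda\ge0$, and that geodesics of bounded speed in a compact manifold subconverge to a geodesic.

{\bf Case 1:} $\ell_k\to\ell<\infty$. Take $t^*=T/2$. Then $Tw(t^*)\le\ell_k+2$ is bounded, so the right side of \eqref{eq:close} tends to zero uniformly. By \eqref{eq:speed}, the geodesics $s\mapsto\gamma_k(Ts)$, $0\le s\le1$, have lengths $T|\Xi|\to\ell$. A subsequence of them converges uniformly to a geodesic of length $\ell$. This proves Part 2).

{\bf Case 2:} $\ell_k\to\infty$. Put $\lambda=1/|X|$, so that $1\le\lambda\le T$ for large $k$. Choose $t^*$ with $|t^*-t_k|\le\lambda/2$ and $d_k(t^*)\ge\lambda/2$. Then $\lambda w(t^*)\le3$, so the right side of \eqref{eq:close} tends to zero uniformly for $|t-t_k|\le R\lambda$. By \eqref{eq:speed}, the geodesics $s\mapsto\gamma_k(t_k+\lambda s)$ have speeds $\lambda|\Xi|\to1$. A subsequence of them converges locally uniformly to a unit speed geodesic. This proves Part 3). Here $s$ ranges over intervals of length $\ell_k\to\infty$, so the limit of the neck is a geodesic of infinite length. \qed

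\section{An example concerning the ends of the cylinder}\label{sec:example}

This section is not used above. It shows that, for $n\ge4$, Part 2) of Theorem \ref{thm:main} fails for $\n_k$ on the closed cylinder. We use a piece of one of the surfaces of \cite[Section 6.3]{LYZ}, in new coordinates.

Let $l>0$, $\kappa=\sqrt{1+l^2}$, $c=(\cos ls,\sin ls)$ and $c^*=(-\sin ls,\cos ls)$. On the half plane $\zeta=e^{s+\sqrt{-1}\varphi}$, $|\varphi|<\pi/2$, define
\[
F_l(\zeta)=\kappa^{-1}e^s\omega c\in\C^2=\R^4,\qquad\omega=e^{\sqrt{-1}\kappa\varphi}.
\]
The orthonormal frame
\[
(e_1,e_2,e_3,e_4)=\omega\big(\kappa^{-1}(c+lc^*),\ \sqrt{-1}\,c,\ \kappa^{-1}(c^*-lc),\ \sqrt{-1}\,c^*\big)
\]
satisfies $\p_sF_l=e^se_1$, $\p_\varphi F_l=e^se_2$ and
\begin{align*}
\p_s(e_1,e_2,e_3,e_4)&=l(e_3,\ e_4,\ -e_1,\ -e_2),\\
\p_\varphi(e_1,e_2,e_3,e_4)&=(e_2+le_4,\ -e_1+le_3,\ e_4-le_2,\ -e_3-le_1).
\end{align*}
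Thus $F_l$ is isometric for $|d\zeta|^2$, with $H=2le^{-s}e_3$ and $|A|^2=4l^2|\zeta|^{-2}$. From \eqref{eq:V} we get $V_s=4le^{-s}e_3$ and $V_\varphi=-4le^{-s}e_4$. Hence $\p_sV_s+\p_\varphi V_\varphi=0$, and $F_l$ is Willmore.

Take $T_k=k$ and
\[
f_k(t,\theta)=F_{1/k}\big(1+e^{-k}-e^{-t-\sqrt{-1}\theta}\big)-c_k,
\]
with the constant $c_k$ chosen to give A3). Then $u_k=-t$, so A1) holds. Since $e^{-k}\le|\zeta|\le3$, we have $\Theta_k\le4\pi k^{-2}\log(3e^k)\to0$, which is A2). The map $f_k$ is defined for all $t\ge0$, and the integrand in \eqref{eq:X} tends to zero as $t\to\infty$. Therefore $X_k=0$ and $\ell_k=0$.

However, along $\theta=0$ we have $\varphi=0$, and $ls$ runs from $-1$ to $0$. The formula for $\p_se_1$ and $\p_se_2$ then gives
\[
\n_k(0,0)\cdot\n_k(T_k,0)=\cos^21<1\quad\text{for every }k.
\]
So the image of the closed cylinder under $\n_k$ does not shrink to a point.

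\end{document}
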